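\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem*{proposition*}{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Hearing constant curvature from one Hodge spectrum]{Hearing constant positive curvature\\ from one Hodge spectrum}
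\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every dimension, and for all but at most twelve degrees $p$, a closed Riemannian manifold whose spectrum on $p$-forms is that of a spherical space form has constant curvature. In each of these degrees the round sphere is determined by its spectrum.
\end{abstract}

\maketitle

\section*{Introduction and main results}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$, and let $\Delta_p=d\delta+\delta d$ be its Hodge Laplacian on $p$-forms. Two manifolds are \emph{$p$-isospectral} if these operators have the same eigenvalues, with multiplicities. An old problem in spectral geometry asks, for a given degree $p$, whether a manifold which is $p$-isospectral to the round sphere $\IS^n$ must be round. More generally, one asks whether a manifold which is $p$-isospectral to a spherical space form $\IS^n/\Gamma$ must have constant curvature.

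V.~K.~Patodi \cite{Pa} showed that the three spectra $p=0,1,2$ together detect constant curvature. When only one spectrum is given, the classical tool is the third heat coefficient. It is a linear combination of the squared $L^2$-norms of the Weyl tensor, the traceless Ricci tensor and the scalar curvature, and it is useful when the three weights have the same sign. If $n\to\infty$ and $p(n-p)/n^2\to u$, the first two weights, divided by $\binom np$, tend to
\[
\frac1{180}-\frac u{12}+\frac{u^2}{2}\qquad\text{and}\qquad-\frac1{180}+\frac u2-2u^2 .
\]
The first number is always positive. The second one is negative if the limit of $\min(p,n-p)/n$ is below $0.0117$ or above $0.393$. In high dimensions, therefore, this argument fails for more than one fifth of all degrees.

The purpose of this paper is to solve the problem for all but a bounded number of degrees. We call $p$ \emph{critical} in dimension $n$ if
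\begin{equation}\label{critical}
\frac{n-12}{2}<6p(n-p)-n(n-1)<\frac{5(n+2)}{4}.
\end{equation}
For $n\geq10$ there is at most one critical $p\leq n/2$. Indeed, the second inequality forces $n-2p>n/2$, and between two such degrees the middle term changes by more than $3n$.

\begin{theoremA}\label{main}
Let $4\leq p\leq n-4$ and $|n-2p|\geq2$, and assume that $p$ is not critical. Then every closed connected Riemannian manifold which is $p$-isospectral to a spherical space form $\IS^n/\Gamma$ of curvature $1$ has constant sectional curvature $1$.
\end{theoremA}

The proof is given in Section \ref{proofs}. Nothing is assumed about the curvature, the topology or the orientability of the unknown manifold. For a general $\Gamma$ one cannot expect an isometry, since there are nonisometric lens spaces which are isospectral in all degrees \cite{LMR}. The volume, however, is a spectral invariant, and so we obtain:

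\begin{corollaryA}
For $n$ and $p$ as in Theorem \ref{main}, every closed connected Riemannian manifold which is $p$-isospectral to $\IS^n$ is isometric to $\IS^n$. In each dimension this covers all but at most twelve degrees.
\end{corollaryA}

We do not settle the remaining degrees. Up to the symmetry $p\mapsto n-p$, they are $0,1,2,3$, $\lfloor n/2\rfloor$ and the critical one, if it exists. In particular, we say nothing about the Laplacian on functions.

The idea is to split one spectrum into two. On a spherical space form, the eigenvalues of exact and of coexact $p$-forms lie in two different quadratic sequences. If the same is true on $M$, each heat coefficient gives two equations instead of one. A priori, however, the exact forms of $M$ may be spread over both sequences. We show that the way in which they are spread is recorded by a symbol which is a \emph{two-body operator}, that is, an operator of degree at most two in exterior multiplications and at most two in contractions; see Section \ref{notation}. Such operators turn out to be very rigid.

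\begin{proposition*}
Let $p\geq4$, $m\geq2p+1$ and $m\neq3p$. Let $T$ be a two-body operator on $\Lambda\IC^m$ which commutes with the Hodge star. Assume that its restriction to $\Lambda^{p-1}\oplus\Lambda^p$ is an idempotent of rank $\binom m{p-1}$. Then $T=1$ on $\Lambda^{p-1}$ and $T=0$ on $\Lambda^p$.
\end{proposition*}

This statement is purely algebraic, and we prove it in the appendix. The excluded value $m=3p$ does no harm, because there the classical argument applies.

\vspace{2mm}

Let us compare Theorem \ref{main} with earlier work. S.~Tanno proved that $\IS^n$ is determined, among orientable manifolds, by its spectrum on functions for $n\leq6$ \cite{Ta1}, and by its spectrum on $1$-forms for $n=2,3$ and $16\leq n\leq93$ \cite{Ta2}. G.~Tsagas and C.~Kockinos \cite{TK} treated $2$-forms in finitely many dimensions. Tsagas also treated some further degrees, among them $\lfloor n/3\rfloor$; see the historical account in \cite[Section 1.1]{RP}. The recent preprint \cite{RP} shows that real projective space is determined by its spectrum in any one degree. The link between eigenvalue clusters and periodic geodesic flows is due to J.~J.~Duistermaat and V.~Guillemin \cite{DG}. The symbol that we use is a matrix-valued version of the band invariant of A.~Weinstein \cite{We} and Y.~Colin de Verdi\`ere \cite{CdV}, which S.~Zelditch \cite{Ze} brought to bear on the scalar problem for the sphere. Finally, the Proposition has a commutative relative in the theorem of Y.~Filmus and F.~Ihringer \cite{FI} on Boolean functions of low degree on a slice of the cube, which we do not use.

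\section{Some notation}\label{notation}

We denote by $\Rm$, $\ric$, $\scal$, $W$ and $\ric^\circ$ the curvature tensor, the Ricci tensor, the scalar curvature, the Weyl tensor and the traceless Ricci tensor. Thus
\[
|\Rm|^2=|W|^2+\frac4{n-2}|\ric^\circ|^2+\frac{2\scal^2}{n(n-1)},\qquad |\ric|^2=|\ric^\circ|^2+\frac{\scal^2}{n}.
\]
Forms are complex valued, and $\Delta$ is the Hodge Laplacian on forms of all degrees. Set
\begin{gather*}
I_0=\int_M\Big(\frac{|\Rm|^2-|\ric|^2}{180}+\frac{\scal^2}{72}\Big),\qquad
I_1=\int_M\Big(-\frac{|\Rm|^2}{12}+\frac{|\ric|^2}{2}-\frac{\scal^2}{6}\Big),\\
I_2=\int_M\Big(\frac{|\Rm|^2}{2}-2|\ric|^2+\frac{\scal^2}{2}\Big).
\end{gather*}
Patodi's formula \cite{Pa} states that, as $t\to0$, the heat trace $\Tr e^{-t\Delta_p}$ equals
\begin{equation}\label{heat}
(4\pi t)^{-n/2}\Big(b_0\vol(M)+t\Big(\frac{b_0}6-b_1\Big)\int_M\scal+t^2(b_0I_0+b_1I_1+b_2I_2)+o(t^2)\Big),
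\end{equation}
where $b_j=\binom{n-2j}{p-j}$. By the Hodge decomposition, the heat trace on coexact $q$-forms differs by a constant from $\sum_{i\leq q}(-1)^{q-i}\Tr e^{-t\Delta_i}$. Hence, for $n\geq5$, it also has the expansion \eqref{heat}, now with
\begin{equation}\label{coexact}
b_j=\binom{n-1-2j}{q-j}.
\end{equation}
The spectrum on exact $p$-forms is the spectrum on coexact $(p-1)$-forms. By \cite{IT}, the eigenvalues on coexact $q$-forms of $\IS^n$, and so those of $\IS^n/\Gamma$, belong to
\[
\Sigma_q=\{(\ell+\rho)^2-c_q:\ \ell=1,2,\dots\},\qquad\text{where}\quad\rho=\frac{n-1}2,\quad c_q=(\rho-q)^2 .
\]
Note that $c_{p-1}-c_p=n-2p$. In particular, $\Sigma_{p-1}\cap\Sigma_p$ is finite if $n\ne2p$.

Let $\eps_i$ and $\iota_i$ be exterior multiplication and contraction by the $i$-th basis vector on $\Lambda\IC^m$. The space $\FF_k$ of \emph{$k$-body operators} is the span of the products
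\[
\eps_{i_1}\cdots\eps_{i_j}\,\iota_{l_1}\cdots\iota_{l_j},\qquad 0\leq j\leq k.
\]
These operators preserve degrees, and $\FF_k\FF_l\subset\FF_{k+l}$. The space $\FF_1$ is spanned by the scalars and by the derivations $\Op(X)$ induced by the matrices $X\in\End(\IC^m)$. For $G\in GL_m(\IC)$, conjugation by the induced map $\Lambda G$ preserves each $\FF_k$. If $m'\le m$ and a $k$-body operator preserves $\Lambda\IC^{m'}$, its restriction is again a $k$-body operator, as one sees by discarding the products that contain an index larger than $m'$.

All pseudodifferential operators are classical, and $\Psi^k$ denotes the scalar ones of order $k$. We use the following standard facts; see \cite{DG, Tay} and, for bundles, \cite{JS}. An operator of order $0$ is compact if and only if its principal symbol vanishes. By Egorov's theorem, conjugation by $e^{it\sqrt{\Delta_p}}$ preserves pseudodifferential operators and their orders, depends smoothly on $t$, and moves scalar principal symbols by the geodesic flow. If this flow is the identity at time $2\pi$, then $e^{2\pi i\sqrt{\Delta_0}}$ is an elliptic element of $\Psi^0$. Finally, for an operator $B$ of order $0$ on $p$-forms with principal symbol $\sigma_B$, one has the local Weyl law
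\begin{equation}\label{weyl}
\lim_{t\to0}\frac{\Tr (Be^{-t\Delta_p})}{\Tr e^{-t\Delta_p}}=\binom np^{-1}\frac1{\vol(S^*M)}\int_{S^*M}\tr\sigma_B .
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proofs}

The main step is the following separation result. It holds in the critical degrees, too.

\begin{Theorem}\label{split}
Let $4\leq p\leq n-4$, $|n-2p|\geq2$ and $n\neq3\min(p,n-p)+1$. Let $M$ be closed, connected and $p$-isospectral to $M_0=\IS^n/\Gamma$. Then, up to finitely many eigenvalues, $M$ and $M_0$ have the same spectrum on exact $p$-forms and the same spectrum on coexact $p$-forms, with multiplicities.
\end{Theorem}

Its proof rests on the next Lemma. We do not need to compute the symbol in question. What matters is that a single two-body operator describes it in all degrees at once.

\begin{Lemma}\label{symbol}
Let $M$ be closed and connected, let $0<p<n$, and assume that $e^{2\pi i\sqrt{\Delta_p}}-\zeta$ is compact for some $\zeta\in\IC$. Then
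\[
K=\zeta^{-1}e^{2\pi i\sqrt{\Delta}}-1
\]
is a pseudodifferential operator of order $-1$ on forms of all degrees. Its principal symbol at any $v\in S_x^*M$ is a two-body operator on $\Lambda T^*_xM\otimes\IC$, which commutes with exterior multiplication by $v$, with contraction by $v$, and with the Hodge star.
\end{Lemma}

\begin{proof}
Conjugation by $e^{2\pi i\sqrt{\Delta_p}}$ changes every bounded operator by a compact one. By Egorov's theorem, the geodesic flow is therefore the identity at time $2\pi$. Thus, with $A_0=\sqrt{\Delta_0}$, the operator $e^{2\pi iA_0}$ is elliptic and belongs to $\Psi^0$.

We first pass to a trivial bundle. Choose a Euclidean bundle $F$ with a metric connection such that $T^*M\oplus F=M\times\IR^r$. The induced connection on $M\times\Lambda\IC^r$ has the form $\nabla=d+\Op(\theta)$, for a matrix-valued $1$-form $\theta$. The Weitzenb\"ock term $\mathcal R$ of $\Delta$ is a combination of products $\eps_i\iota_j\eps_k\iota_l$ with indices in $T^*M$. The same formula extends it to an $\FF_2$-valued function acting on $\Lambda\IC^r$. The self-adjoint operator $L=\nabla^*\nabla+\mathcal R$ preserves the sections of the parallel subbundle $\Lambda T^*M\otimes\IC$, where it equals $\Delta$. Moreover, $L-\Delta_0$ has order one, with first order coefficients in $\FF_1$ and zeroth order coefficient in $\FF_2$.

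Let $A=|L|^{1/2}$, with symbol $a_1+a_0+a_{-1}+\cdots$ in a chart, where $a_1=|\xi|$. We have $A^2=L$ up to a smoothing operator. The terms of order $1$ in this equation give $a_0\in\FF_1$. The terms of order $0$ show that $2a_1a_{-1}+a_0^2\in\FF_2$, so that $a_{-1}\in\FF_2$. Hence
\[
A-A_0\in\Psi^0\otimes\FF_1+\Psi^{-1}\otimes\FF_2+\Psi^{-2}\otimes\End(\Lambda\IC^r).
\]
As $A_0$ is scalar, $B(t)=e^{-itA_0}(A-A_0)e^{itA_0}$ is a smooth family in the same space. Write $\beta_0+\beta_{-1}+\cdots$ for its symbol.

Call an operator of order $0$ \emph{admissible} if its local symbols $w_0+w_{-1}+\cdots$ satisfy
\[
w_0=s\,\Lambda G,\qquad w_0^{-1}w_{-1}\in\FF_2,
\]
with smooth functions $s(x,\xi)\in\IC\setminus\{0\}$ and $G(x,\xi)\in GL_r(\IC)$. In this case conjugation by $w_0$ preserves each $\FF_k$, and $w_0^{-1}\partial w_0\in\FF_1$ for every first derivative $\partial$. The term of order $-1$ in a product is
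\[
w_{-1}w_0'+w_0w'_{-1}-i\sum_j\partial_{\xi_j}w_0\,\partial_{x_j}w_0',
\]
so products of admissible operators are admissible.

We claim that $\Phi(t)=e^{-itA_0}e^{itA}$ is admissible. It solves $\dot\Phi=iB(t)\Phi$ with $\Phi(0)=1$. Hence it is pseudodifferential of order $0$: one solves the equations for its symbol recursively, and the error is smoothing by Duhamel's formula. The first equation is $\dot w_0=i\beta_0w_0$. Since $\beta_0\in\FF_1$, its solution has the form $s\,\Lambda G$. The second equation reads
\[
\frac{d}{dt}\big(w_0^{-1}w_{-1}\big)=i\,w_0^{-1}\beta_{-1}w_0+\sum_j\big(w_0^{-1}(\partial_{\xi_j}\beta_0)w_0\big)\big(w_0^{-1}\partial_{x_j}w_0\big),
\]
and its right-hand side lies in $\FF_2+\FF_1\FF_1=\FF_2$. This proves the claim.

It follows that $e^{2\pi iA}=e^{2\pi iA_0}\Phi(2\pi)$ is admissible. It stays so in a local frame adapted to $T^*M\oplus F$, since a change of frame is admissible. In such a frame its full symbol preserves $\Lambda\IC^n$. By restriction, $U=e^{2\pi i\sqrt\Delta}$ is pseudodifferential, and its symbol satisfies
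\[
u_0=s\,\Lambda H,\qquad u_0^{-1}u_{-1}\in\FF_2,\qquad H(x,\xi)\in GL_n(\IC).
\]
By assumption, $u_0=\zeta$ in degree $p$. Thus $H$ preserves all $p$-planes, and so it is a scalar. Since $U$ commutes with $d$, the symbol $u_0$ commutes with exterior multiplication by $\xi$. This gives $H=1$ and $s=\zeta$. Hence $K$ has order $-1$, and its principal symbol $\zeta^{-1}u_{-1}$ is a two-body operator.

The commutation properties hold because $U$ commutes with $d$, with $\delta$ and, if $M$ is oriented, with $*$. Suppose that $M$ is not orientable, and let $\tilde M$ be its orientation cover, with deck transformation $\kappa$. The geodesic flow of $\tilde M$ at time $2\pi$ is either the identity or the map induced by $\kappa$. Accordingly, either $\tilde U=e^{2\pi i\sqrt{\tilde\Delta}}$ or $\kappa^*\tilde U$ is a Fourier integral operator associated with the identity, that is, a pseudodifferential operator. This operator restricts to $U$ on invariant forms, so it has the same local symbols as $U$. It commutes or anticommutes with $*$. As its principal symbol is the scalar $\zeta\neq0$, it commutes.
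\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
By \eqref{heat}, $M$ has dimension $n$. The spectrum of $\Delta_p$ lies in $\Sigma_{p-1}\cup\Sigma_p$. For $\lambda=(\ell+\rho)^2-c_q$ we have
\[
e^{2\pi i(\sqrt\lambda-\rho)}-1=-\frac{\pi ic_q}{\sqrt\lambda}+O(\lambda^{-1}).
\]
Therefore Lemma \ref{symbol} applies with $\zeta=e^{2\pi i\rho}$. Consider the operator of order $0$
\[
\hat T=\frac1{n-2p}\Big(\frac i\pi\sqrt\Delta\,K-c_p\Big).
\]
On the eigenspaces of $\Delta_p$ it acts by scalars, which tend to $1$ along $\Sigma_{p-1}$ and to $0$ along $\Sigma_p$. So, if $Q$ is the spectral projection of $\Delta_p$ onto the eigenvalues in $\Sigma_{p-1}$, then $\hat T-Q$ is compact on $p$-forms. In particular $\hat T^2-\hat T$ is compact there, and $\sigma_{\hat T}$ is idempotent in degree $p$.

The rank of this idempotent is constant, as $S^*M$ is connected. By \eqref{weyl} it equals
\[
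\binom np\lim_{t\to0}\frac{\Tr(Qe^{-t\Delta_p})}{\Tr e^{-t\Delta_p}} .
\]
This expression depends only on the spectrum, so we may compute it on $M_0$. There $Q$ agrees, up to finite rank, with the orthogonal projection $\Pi$ onto the exact $p$-forms. On any closed manifold, $\Pi$ is pseudodifferential of order $0$, and its principal symbol at $v$ is the orthogonal projection onto $v\wedge\Lambda^{p-1}$. Thus the rank is $\binom{n-1}{p-1}$.

We return to $M$, fix $v\in S^*M$, and identify $v^\perp\otimes\IC$ with $\IC^m$, where $m=n-1$. By Lemma \ref{symbol}, $\sigma_{\hat T}(v)$ preserves the kernel $\Lambda\IC^m$ of the contraction by $v$. Its restriction $T$ is a two-body operator, and
\[
\sigma_{\hat T}(v)(\alpha+v\wedge\alpha')=T\alpha+v\wedge T\alpha',\qquad\alpha,\alpha'\in\Lambda\IC^m.
\]
On $\Lambda^q\IC^m$, the Hodge star of $M$ is the Hodge star of $\IC^m$ followed by $\pm v\wedge{}$. Hence $T$ commutes with the Hodge star of $\IC^m$. Moreover, $T$ is an idempotent of rank $\binom m{p-1}$ on $\Lambda^{p-1}\oplus\Lambda^p$.

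If $p<n/2$, the Proposition gives $T=1$ on $\Lambda^{p-1}$ and $T=0$ on $\Lambda^p$. If $p>n/2$, put $p'=n-p$. The star identifies $\Lambda^{p'-1}$ with $\Lambda^p$ and $\Lambda^{p'}$ with $\Lambda^{p-1}$, and $1-T$ has rank $\binom mp=\binom m{p'-1}$ on their sum. The Proposition, applied to $1-T$ and $p'$, then gives the same conclusion.

We have shown that $\hat T$ and $\Pi$ have the same principal symbol on $p$-forms. So $Q-\Pi$ is compact. Being a difference of commuting orthogonal projections, it has finite rank. The same holds on $M_0$, and the theorem follows.
\end{proof}

We now combine Theorem \ref{split} with the heat expansion. The degrees that it leaves out are treated separately at the end.

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be $p$-isospectral to $M_0=\IS^n/\Gamma$. The assumptions imply $n\geq10$, and $\vol(M)=\vol(M_0)$ by \eqref{heat}. Put
\[
m=n-1,\qquad P=p(n-p),\qquad P'=P-m,\qquad D=6P-nm,
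\]
and observe that $4(n-4)\leq P\leq n^2/4$. We have to show that the nonnegative numbers
\[
x=\int_M|W|^2,\qquad y=\int_M|\ric^\circ|^2,\qquad z=\int_M(\scal-nm)^2
\]
vanish. Let $J_j=I_j(M)-I_j(M_0)$. As soon as $M$ and $M_0$ are known to have the same total scalar curvature, we have
\begin{equation}\label{J}
180J_0=a-b+\tfrac52z,\qquad12J_1=-a+6b-2z,\qquad2J_2=a-4b+z,
\end{equation}
where $a=x+\frac{4y}{n-2}+\frac{2z}{nm}$ and $b=y+\frac zn$.
\smallskip

Assume first that $n\neq3\min(p,n-p)+1$. By Theorem \ref{split}, for $q=p-1$ and $q=p$ the heat traces of $M$ and $M_0$ on coexact $q$-forms differ by $O(1)$. So the three coefficients in \eqref{heat}, with the weights \eqref{coexact}, agree. With $k_q=q(m-q)$, these weights satisfy
\[
\frac{b_1}{b_0}=\frac{k_q}{m(n-2)},\qquad\frac{b_2}{b_0}=\frac{k_q(k_q-n+2)}{m(n-2)(n-3)(n-4)}.
\]
Since $k_p-k_{p-1}=n-2p\neq0$, the number $b_0/6-b_1$ cannot vanish for both values of $q$. Hence the total scalar curvatures agree, and \eqref{J} holds. Furthermore, the polynomial
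\[
k\longmapsto J_0+\frac{k}{m(n-2)}J_1+\frac{k(k-n+2)}{m(n-2)(n-3)(n-4)}J_2
\]
vanishes at $k_{p-1}$ and $k_p$. It is therefore $c(k-k_{p-1})(k-k_p)$ for some $c\in\IR$. From $k_{p-1}+k_p=2P-n$ and $k_{p-1}k_p=PP'$ we get
\[
J_0=cPP',\qquad J_1=-2cm(n-2)P',\qquad J_2=cm(n-2)(n-3)(n-4).
\]
Solving \eqref{J} gives
\[
a=60J_0+18J_1+\tfrac{13}3J_2,\qquad b=30J_0+3J_1+\tfrac16J_2,\qquad z=60J_0-6J_1-\tfrac53J_2 .
\]
We substitute $6P=D+mn$ and $6P'=D+m(n-6)$, and arrive at
\begin{equation}\label{xyz}
x=\frac{n-3}{3m}\,cX(D),\qquad y=\frac{n-2}{6n}\,cY(D),\qquad z=\frac13\,cZ,
\end{equation}
where
\begin{align*}
X(D)&=5D^2-m(8n+18)D+10mn(n+2),\\
Y(D)&=5D^2+m(4n-42)D-2m(n-12)(n+2),\\
Z&=180PP'+36m(n-2)P'-5m(n-2)(n-3)(n-4).
\end{align*}
It is enough to show that one of $X(D)$, $Y(D)$, $Z$ is positive and another one is negative, for then $c=0$. As $p$ is not critical, there are two cases.

Let $D\geq5(n+2)/4$. We always have $D\leq n(n+2)/2$, and
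\begin{align*}
X\big(\tfrac54(n+2)\big)&=(n+2)\big(\tfrac{125}{16}(n+2)-\tfrac{45}2m\big)<0,\\
X\big(\tfrac12n(n+2)\big)&=n(n+2)\big(\tfrac54n(n+2)-m(4n-1)\big)<0.
\end{align*}
By convexity, $X(D)<0$. On the other hand, $Z$ increases with $P$, so $D>0$ implies
\begin{equation}\label{Zpos}
Z>m(6n^3-44n^2+20n+48)>0 .
\end{equation}

Let $D\leq(n-12)/2$. Together with $P\geq4(n-4)$ this gives $(n-20)(2n-9)\geq0$, so $n\geq20$. We have $X(D)>0$, because $(8n+18)D<10n(n+2)$. Next,
\begin{align*}
Y\big(\tfrac12(n-12)\big)&=(n-12)\big(\tfrac54(n-12)-25m\big)<0,\\
Y\big(-\tfrac23m(n-12)\big)&=-m(n-12)\big(\tfrac49m(n-3)+2(n+2)\big)<0 .
\end{align*}
By convexity, $Y(D)<0$ unless $D<-\frac23m(n-12)$. In the latter event $18P<m(n+24)$ and $18P'<m(n+6)$. The first of these inequalities and $P\geq4(n-4)$ force $n\geq43$. Both together yield
\[
\frac{9Z}{m(n-2)(n-3)(n-4)}<\frac{n-1}{n-2}\cdot\frac{n+6}{n-3}\cdot\frac{23n+84}{n-4}-45 .
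\]
The product on the right decreases with $n$ and is less than $35$ for $n=43$. Hence $Z<0$. So $c=0$ in both cases.
\smallskip

It remains to consider $n=3h+1$, where $h=\min(p,n-p)\geq4$. Here we use \eqref{heat} for all $p$-forms. The weights satisfy $b_1=ub_0$ and $b_2=\tau b_1$, with
\[
u=\frac{2h+1}{3(3h+1)}\in\Big(\frac29,\frac14\Big),\qquad\tau=\frac{2h(h-1)}{(3h-1)(3h-2)}\in\Big(\frac16,\frac29\Big).
\]
As $u\neq1/6$, the total scalar curvatures agree. Moreover $J_0+uJ_1+u\tau J_2=0$. By \eqref{J}, this equation reads $\mu_1x+\frac{\mu_2}{n-2}y+\frac{\mu_3}{nm}z=0$, where
\begin{align*}
\mu_1&=\frac1{180}+u\Big(\frac\tau2-\frac1{12}\Big)>0,\\
\mu_2&=\frac{6-n}{180}+u\Big(\frac{3n-8}6-2(n-3)\tau\Big)>\frac{6-n}{180}+\frac n{81}>0,\\
\mu_3&=\frac{45h^2+9h+4}{360}-u\,\frac{3h^2+1}6>\frac{9h-11}{360}>0 .
\end{align*}
Again $x=y=z=0$, and $M$ has constant curvature $1$.
\end{proof}

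\begin{Remark}
The exclusion of critical degrees is used only to discuss the signs in \eqref{xyz}. In a critical degree all three signs may agree, as they do for $(n,p)=(19,4)$. Then the heat coefficients used above only determine the ratios $x:y:z$. However, a critical $p$ with $4\leq p\leq n-4$ has $n\geq19$, so that $D>0$ and \eqref{Zpos} holds. Thus Theorem \ref{main} remains true in the critical degrees for manifolds of constant scalar curvature.
\end{Remark}

\appendix

\section{On idempotent two-body operators}

Here we prove the algebraic statement from the introduction.

\begin{proposition*}
Let $p\geq4$, $m\geq2p+1$ and $m\neq3p$. Let $T$ be a two-body operator on $\Lambda\IC^m$ which commutes with the Hodge star. Assume that its restriction to $\Lambda^{p-1}\oplus\Lambda^p$ is an idempotent of rank $\binom m{p-1}$. Then $T=1$ on $\Lambda^{p-1}$ and $T=0$ on $\Lambda^p$.
\end{proposition*}

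\begin{proof}
We begin by recalling normal ordering. Let $\mathcal A_j=\Lambda^j\otimes\Lambda^j=\End(\Lambda^j)$. The product $(\alpha\otimes\beta)(\alpha'\otimes\beta')=(\alpha\wedge\alpha')\otimes(\beta\wedge\beta')$ makes $\bigoplus_j\mathcal A_j$ a commutative algebra. Define $\Op(\alpha\otimes\beta)=\eps(\alpha)\eps(\beta)^t$, where $\eps(\alpha)$ is exterior multiplication by $\alpha$. Every element of $\FF_k$ is uniquely of the form $\sum_{j\leq k}\Op(\sigma_j)$ with $\sigma_j\in\mathcal A_j$. We call $\sigma_k$ its top symbol. By the anticommutation relations, top symbols multiply under composition.

Let $\omega=\sum_ie_i\otimes e_i$, so that $N=\Op(\omega)$ acts on $\Lambda^q$ as multiplication by $q$. For $\sigma\in\mathcal A_j$ we have $\Op(\omega\sigma)=(N-j)\Op(\sigma)$, and $\Op(\sigma)=\sigma$ on $\Lambda^j$. Therefore
\begin{equation}\label{restrict}
\Op(\sigma)|_{\Lambda^q}=\frac{\omega^{q-j}\sigma}{(q-j)!},\qquad q\geq j.
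\end{equation}
Up to the sign $(-1)^{j(j-1)/2}$ on $\mathcal A_j$, our algebra is the algebra of forms of bidegrees $(j,j)$ in $\Lambda(\IC^m\oplus\IC^m)$, and $\omega$ is the standard symplectic form. By the linear Lefschetz theorem \cite[Proposition 1.2.30]{Hu}, multiplication by $\omega^r$ is injective on forms of total degree $d$ whenever $r\leq m-d$.
\smallskip

We claim the following division property, where $\FF_{-1}=0$:
\begin{equation}\label{division}
\text{if $C\in\FF_k$ vanishes on $\Lambda^q$ and $k\leq q\leq m-k$, then $C\in(N-q)\FF_{k-1}$.}
\end{equation}
This is clear for $k=0$. For $k\geq1$, let $\sigma_k$ be the top symbol of $C$. By \eqref{restrict}, there is $\eta\in\mathcal A_{k-1}$ with $\omega^{q-k}(\sigma_k-\omega\eta)=0$. As $q-k\leq m-2k$, we get $\sigma_k=\omega\eta$. So $C-(N-q)\Op(\eta)$ belongs to $\FF_{k-1}$ and vanishes on $\Lambda^q$, and the claim follows by induction.

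The operator $T^2-T\in\FF_4$ commutes with the star. Thus it vanishes in the four distinct degrees $p$, $m-p$, $p-1$ and $m-p+1$. Applying \eqref{division} to them in this order, we find $\gamma\in\IC$ such that
\begin{equation}\label{quartic}
T^2-T=\gamma\,(N-p)(N-m+p)(N-p+1)(N-m+p-1).
\end{equation}

Suppose that $\gamma=0$. Then $T$ is idempotent in every degree. For $\sigma\in\mathcal A_j$, the trace of $\Op(\sigma)$ on $\Lambda^q$ is $\binom{m-j}{q-j}\tr\sigma$. Hence $f(q)=\binom mq^{-1}\operatorname{rank}(T|_{\Lambda^q})$ is a polynomial in $q$ of degree at most $2$. It is invariant under $q\mapsto m-q$, so
\[
f(q)=f_0+f_1\frac{q(m-q)}{m(m-1)}.
\]
The degrees $q=0$ and $q=1$ show that $f_0\in\{0,1\}$ and that $f_1$ is an integer. The assumption on the rank becomes
\[
f_0\binom{m+1}p+f_1\binom{m-1}{p-1}=\binom m{p-1}.
\]
If $f_0=0$, then $f_1=m/(m+1-p)$ lies strictly between $1$ and $2$, which is impossible. If $f_0=1$, then $f_1=-m/p$. Now $m/p>2$ by assumption, while $f(\lfloor m/2\rfloor)\geq0$ gives $m/p<4$. So $m=3p$, which has been excluded. We conclude that $\gamma\neq0$.
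\smallskip

Let $\sigma\in\mathcal A_2$ be the top symbol of $T$. By \eqref{quartic}, $\sigma^2=\gamma\omega^4$ in $\Lambda(\IC^m\oplus\IC^m)$. Let $\iota$ be the contraction with an arbitrary linear form on $\IC^m\oplus\IC^m$. Then $\sigma\wedge\iota\sigma=2\gamma\,\omega^3\wedge\iota\omega$. Multiplying by $\sigma$ and dividing by $\gamma$, we obtain
\[
\omega^3\wedge(\omega\wedge\iota\sigma-2\sigma\wedge\iota\omega)=0 .
\]
The bracket has degree $5$ and $m\geq9$, so the bracket vanishes. We multiply it by the $1$-form $\iota\omega$ and use the Lefschetz theorem once more, which gives
\[
\iota\omega\wedge\iota\sigma=0 .
\]
The maps $\alpha\mapsto\iota\omega\wedge\iota\alpha$ are the derivations induced by the rank one elements of the symplectic Lie algebra of $\omega$, and these elements span that Lie algebra. Thus $\sigma$ is a $4$-form invariant under the symplectic group, and so it is a multiple of $\omega^2$.

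It follows that $T=\varphi(N)+\Op(S)$, with a polynomial $\varphi$ and a traceless $S\in\End(\IC^m)$. The operator $\Op(S)$ is traceless in each degree, and conjugation by the star turns it into $-\Op(S^t)$. As $T$ commutes with the star, $S^t=-S$. In particular, the eigenvalues of $S$, counted with multiplicities, are symmetric about $0$.

The eigenvalues of $\Op(S)$ on $\Lambda^p$ are the sums of $p$ of the $m$ eigenvalues of $S$. Since $T$ is idempotent there, these sums take at most two values. As $2\leq p\leq m-2$, they would take at least three values if $S$ had three distinct eigenvalues, or two distinct multiple ones. So all eigenvalues of $S$, except possibly one, coincide. By the symmetry they all vanish. Therefore $\Op(S)$ is nilpotent, and the idempotent $T$ is a scalar, equal to $0$ or $1$, on each of $\Lambda^{p-1}$ and $\Lambda^p$. Its total rank is $\binom m{p-1}$, which is smaller than $\binom mp$. The only possibility is $T=1$ on $\Lambda^{p-1}$ and $T=0$ on $\Lambda^p$.
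\end{proof}

\end{document}
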